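\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ms}[1]{\{\!\{#1\}\!\}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}

\title{A short proof of local canonical labeling\\
for random and randomly perturbed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gaudio, R\'acz, and Sridhar proved that, with high probability, the vertices of
$G(n,p)$ have pairwise nonisomorphic $3$-neighborhoods when
$(1+\delta)\log n\le np\le n/2$. They proved the same for random perturbations
of deterministic graphs with small $2$-neighborhoods, when
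$\log^2 n\ll np\ll n/\log^3 n$. We give a short, self-contained proof of both
theorems. It rests on the fact that a multiset of size $k$ has at most $k!$
orderings. Applied once, this fact gives the smoothed theorem, already at depth
$2$. Applied twice, it gives uniqueness at depth $3$ in both settings whenever
$p\le 1/2$ and $np-\log n\to\infty$. The last condition is best possible.
\end{abstract}

\section{Introduction}\label{sec:intro}

Deciding whether two graphs are isomorphic is much easier on typical inputs than
worst-case bounds suggest. The usual approach is \emph{canonical labeling}: one
renames the vertices of a graph in such a way that isomorphic inputs produce
identical outputs. Babai, Erd\H{o}s, and Selkow~\cite{BES} showed that for almost
all graphs this can be done using only vertex degrees and adjacencies to vertices
of high degree.

This paper concerns labels that can be read off from a small ball around each
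vertex. Writing $\ms{\cdot}$ for a multiset, let
\[
c_1(v):=\deg(v),\qquad
c_2(v):=\ms{c_1(x):x\sim v},\qquad
c_3(v):=\ms{c_2(x):x\sim v}.
\]
These are the first three rounds of Color Refinement, and $c_2(v)$ is called the
\emph{degree profile} of $v$. Taking sizes of multisets shows that $c_3(v)$
determines $c_2(v)$, which determines $c_1(v)$. The \emph{$r$-neighborhood} of
$v$ is the ball of radius $r$ around $v$, viewed as an induced subgraph rooted at
$v$. Isomorphisms of neighborhoods must preserve the root.\footnote{Roots are
necessary for the results below: in $G(n,1/2)$, every ball of radius $3$ is
typically the whole graph.}

We reprove the two main results of Gaudio, R\'acz, and Sridhar~\cite{GRS}, one on
random graphs and one on randomly perturbed graphs, by a single elementary method.

\subsection{Canonical labeling of sparse random graphs}

Bollob\'as~\cite{Bol82} labeled sparse random graphs down to the connectivity
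threshold, using balls of unbounded radius. For $p\le1/2$, degree profiles were
shown to separate the vertices of $G(n,p)$ by Czajka and Pandurangan~\cite{CP}
when $np=\omega(\log^4n/\log\log n)$, and by Mossel and Ross~\cite{MR} when
$np=\omega(\log^2n)$. Depth $2$ fails when $np=o(\log^2n/(\log\log n)^3)$
\cite{GRS,JKRS}; we neither use nor reprove this negative result. Ding, Ma, Wu,
and Xu~\cite{DMWX} showed that depth $3$ succeeds once $np$ exceeds a large
multiple of $\log n$. The first main result of~\cite{GRS} gives the optimal
constant.

\begin{theorem}[{\cite[Theorem 1.2]{GRS}}]\label{thm:average}
Let $\delta>0$ be fixed and suppose that $(1+\delta)\log n\le np\le n/2$. With
high probability, no two vertices of $G(n,p)$ have isomorphic $3$-neighborhoods.
\end{theorem}

\subsection{Smoothed analysis for canonical labeling}

Smoothed analysis~\cite{ST} studies deterministic inputs after a small random
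perturbation. Let $G_1$ be a deterministic graph on $[n]$ and let
$G_2\sim G(n,p)$. By a \emph{$p$-perturbation} of $G_1$ we mean either the union
or the symmetric difference (XOR) of $G_1$ and $G_2$. Every statement below
covers both models. For $0<\lambda<1$, let $\cG_n(\lambda)$ be the set of graphs
on $[n]$ in which no $2$-neighborhood has more than $n^\lambda$ vertices. The
second main result of~\cite{GRS} reads as follows.

\begin{theorem}[{\cite[Theorem 1.3]{GRS}}]\label{thm:smoothed}
Let $0<\lambda<1$ be fixed, and let $G=([n],E)$ be a $p$-perturbation of
$G_1\in\cG_n(\lambda)$, where $np=\omega(\log^2n)$ and $np=o(n/\log^3n)$. With
high probability, no two vertices of $G$ have isomorphic $3$-neighborhoods, and
$G$ can be canonically labeled in time $O((n+|E|)\log n)$.
\end{theorem}

We prove two stronger statements. The first shows that in the range of
Theorem~\ref{thm:smoothed}, depth $2$ is enough and $G_1$ may even have linear
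degrees.

\begin{theorem}\label{thm:two}
Let $G$ be a $p$-perturbation of a graph $G_1$ with maximum degree at most
$n/12$, where $400\log^2n\le np\le n/2$. For all large $n$, with probability at
least $1-1/n$ the labels $c_2(v)$, $v\in[n]$, are distinct.
\end{theorem}

The second reaches the connectivity threshold.

\begin{theorem}\label{thm:three}
Let $0<\lambda<1$ be fixed, and let $G$ be a $p$-perturbation of
$G_1\in\cG_n(\lambda)$, where $p\le1/2$ and $np-\log n\to\infty$. With high
probability, the labels $c_3(v)$, $v\in[n]$, are distinct.
\end{theorem}

The lower bound on $p$ cannot be weakened. If $G_1$ is empty and $np-\log n$ is
bounded above, then $G$ has two isolated vertices with probability bounded away
from zero~\cite[Chapter 3]{Bol01}.

\subsection{Implications and connections to earlier work}

The passage from distinct labels to the conclusions of
Theorems~\ref{thm:average} and~\ref{thm:smoothed} is standard.

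\begin{lemma}\label{lem:algorithm}
If the labels $c_3(v)$ of a graph $([n],E)$ are distinct, then its
$3$-neighborhoods are pairwise nonisomorphic, and it can be canonically labeled
in time $O((n+|E|)\log n)$.
\end{lemma}

\begin{proof}
The $3$-neighborhood of $v$ contains every edge with an endpoint within distance
$2$ of $v$, so its isomorphism type determines $c_3(v)$.

For the algorithm, start from the degrees and do the following twice. Give each
vertex the sorted list of its neighbors' current labels, merge sort these $n$
lists lexicographically, and replace each list by its rank among the distinct
lists. Charging each comparison to the list that the merge outputs shows that
each of the $O(\log n)$ levels of the merge sort costs $O(n+|E|)$. The ranks are
isomorphism invariant, and the final ranks of two vertices agree exactly when
their labels $c_3$ do. Rename each vertex by its final rank.
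\end{proof}

Thus Theorem~\ref{thm:average} follows from Theorem~\ref{thm:three} with $G_1$
empty. Theorem~\ref{thm:smoothed} follows from Theorem~\ref{thm:two} alone,
because graphs in $\cG_n(\lambda)$ have maximum degree at most $n^\lambda$ and
$c_3$ determines $c_2$.

\subsubsection{Comparison to earlier proofs}

The proofs in~\cite{GRS} color vertices by their degrees modulo $m$. They show
that the color classes are balanced, using estimates for ratios of binomial
probabilities and a concentration inequality for Lipschitz functions, and then
track how colors shift as edges are revealed. The dense range of
Theorem~\ref{thm:average} is imported from~\cite{CP,MR}. We need none of these
steps, and in particular no information on how many vertices have a given degree.

The argument closest to ours is that of Johnston, Kronenberg, Roberts, and
Scott~\cite[Section 6.2]{JKRS}. For $\log^{2/3}n\le np\le\log^2n$, they separate
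the $3$-neighborhoods of those vertices of $G(n,p)$ that have degree at least
$np/2$. They bound the probability that the degree profiles of the neighbors of
$u$ and $v$ agree under a given bijection, and then sum over bijections. We
follow them in using the degrees of second neighbors as the source of
randomness. Two other ingredients also have precedents. Revealing edges so that
the degrees in $\cN(u)\setminus\cN(v)$ become independent shifted binomials is a
step in the work of Rybicki, Verbitsky, and Zhukovskii~\cite[Section 2.2]{RVZ} on
$G(n,p)$ with $np\ge n^\varepsilon$. Restricting to vertices that no other
neighbor of $u$ or $v$ can see is a step in the smoothed analysis of~\cite{GRS}.

Our simplification is to leave only a few labels random and to cancel all the
others \emph{before} counting orderings. Bijections between whole neighborhoods
never arise, so the size and structure of the rest of the neighborhoods play no
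role in the count. This is why one argument handles random and perturbed graphs.

Anastos, Kwan, and Moore~\cite{AKM} proved that Color Refinement, run until it
stabilizes, separates all vertices of the XOR perturbation of an
\emph{arbitrary} graph when $(1+\delta)\log n\le np\le n/2$. Their proof combines
universal covers, expansion, and a Littlewood--Offord inequality. Their theorem
allows more graphs $G_1$ than ours do, but it does not bound the depth, so it
does not give the statements about $3$-neighborhoods proved here.

\subsection{Notation and outline}

Throughout, $G$ is a $p$-perturbation of $G_1$ with $0<p\le1/2$, and
\[
L:=\log n,\qquad d:=np,\qquad q:=2/\sqrt d .
\]
Logarithms are natural, and $n$ is assumed large (depending only on $\lambda$).
``With high probability'' means with probability $1-o(1)$. Degrees, labels, and
the set $\cN(v)$ of neighbors of $v$ refer to $G$ unless stated otherwise. We
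write $+$ for the sum of multisets. A discrete random variable $X$ has
\emph{atoms at most $\alpha$} if $\PP(X=x)\le\alpha$ for all $x$. To
\emph{reveal} a pair of vertices is to condition on whether it is an edge of $G$.

We use only three properties of the two models: the pairs are independent, each
non-edge of $G_1$ is an edge of $G$ with probability $p$, and
$G\subseteq G_1\cup G_2$.

Section~\ref{sec:ideas} explains the method and Section~\ref{sec:prelim} collects
the tools. Theorems~\ref{thm:two} and~\ref{thm:three} are proved in
Sections~\ref{sec:two} and~\ref{sec:three}.

\section{Proof ideas}\label{sec:ideas}

If $u$ and $v$ have the same label, then the vertices adjacent only to $u$ carry
the same multiset of previous-round labels as those adjacent only to $v$. Suppose
that we can fix all of these labels except $k$, and that the remaining $k$ are
independent with atoms at most $\alpha$. The remaining labels must then form one
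prescribed multiset, which has probability at most $(k\alpha)^k$.

At depth $2$ the labels in question are degrees, so $\alpha$ is of order
$d^{-1/2}$. When $d\ge400L^2$, the choice $k\approx3L$ already beats a union bound
over $u$ and $v$.

At depth $3$ the labels in question are degree profiles, which are multisets
themselves. If a profile contains $16$ independent degrees, the same bound shows
that it has atoms $O(d^{-8})$. This is small enough to take $k\approx L$ even
when $d\approx L$. To make the profiles independent, we vary only the degrees of
vertices that contribute to just one of them.

\section{Preliminaries}\label{sec:prelim}

\subsection{Probability bounds}

We use the Chernoff bounds~\cite[Theorems 4.4 and 4.5]{MU}: if $X$ is binomial
with mean $\mu>0$, then
\[
\PP(X\le(1-\varepsilon)\mu)\le e^{-\varepsilon^2\mu/2}
\quad(0<\varepsilon<1),
\qquad
\PP(X\ge t)\le(e\mu/t)^t\quad(t>\mu).
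\]
The next two facts are elementary and well known.

\begin{lemma}\label{lem:multiset}
Let $X_1,\dots,X_k$ be independent, each with atoms at most $\alpha$. For any
deterministic finite multisets $M$ and $M'$,
\[
\PP\big(M+\ms{X_1,\dots,X_k}=M'\big)\le(k\alpha)^k,
\]
where the right side is $1$ if $k=0$.
\end{lemma}

\begin{proof}
At most one multiset can be added to $M$ to give $M'$. It has at most
$k!\le k^k$ orderings, and $(X_1,\dots,X_k)$ equals each of them with probability
at most $\alpha^k$.
\end{proof}

\begin{lemma}\label{lem:binomial}
For $m\ge1$ and $0<p\le1/2$, a $\Bin(m,p)$ variable has atoms at most
$1/\sqrt{mp}$.
\end{lemma}

\begin{proof}
For $|t|\le\pi$ we have
$|1-p+pe^{it}|^2=1-4p(1-p)\sin^2(t/2)\le e^{-2pt^2/\pi^2}$. By Fourier inversion,
every atom is at most
$\frac1{2\pi}\int_{\mathbb R}e^{-mpt^2/\pi^2}\,dt=\sqrt\pi/(2\sqrt{mp})$.
\end{proof}

\subsection{Properties of perturbed graphs}

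For distinct vertices $u$ and $v$, let
\[
A:=\cN(u)\setminus(\cN(v)\cup\{v\}),\qquad
B:=\cN(v)\setminus(\cN(u)\cup\{u\}),\qquad
D:=A\cup B .
\]
These sets are determined by the pairs meeting $\{u,v\}$. Let $Y$ be the
deterministic set of vertices outside $\{u,v\}$ that are adjacent in $G_1$ to
neither $u$ nor $v$. Independently, each vertex of $Y$ lies in $A$ with
probability $p(1-p)$, in $B$ with probability $p(1-p)$, and outside $D$
otherwise.

\begin{lemma}\label{lem:cancel}
Let $t\in\{1,2\}$. If $c_{t+1}(u)=c_{t+1}(v)$, then
$\ms{c_t(a):a\in A}=\ms{c_t(b):b\in B}$. In particular, $|A|=|B|$.
\end{lemma}

\begin{proof}
Cancel the contributions of the common neighbors. If $u\sim v$, also cancel
$c_t(v)$ against $c_t(u)$; these are equal because $c_{t+1}$ determines $c_t$.
\end{proof}

\begin{lemma}\label{lem:degrees}
Suppose that $G_1$ has maximum degree at most $n/12$. Let $Z$ and $R$ be disjoint
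vertex sets with $|R|\ge n/3$, and reveal all pairs except those between $Z$ and
$R$. Then the degrees of the vertices outside $Z\cup R$ are determined, and the
degrees of the vertices in $Z$ are independent with atoms at most $q$.
\end{lemma}

\begin{proof}
Every unrevealed pair has one endpoint in $Z$ and one in $R$, which gives the
first claim and the independence. For $z\in Z$, the number $m$ of pairs from $z$
to $R$ that are non-edges of $G_1$ is at least $n/3-n/12=n/4$. So $\deg(z)$ is a
$\Bin(m,p)$ variable plus an independent term. Condition on that term and apply
Lemma~\ref{lem:binomial}.
\end{proof}

Below, $Z$ and $R$ are chosen after some pairs have been revealed. None of those
pairs joins $Z$ to $R$, so the lemma applies conditionally.

\section{Smoothed analysis at depth $2$: Proof of Theorem~\ref{thm:two}}
\label{sec:two}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Fix $u\ne v$ and reveal the pairs meeting $\{u,v\}$. Put $k:=\lceil3L\rceil$ and
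$R:=[n]\setminus(D\cup\{u,v\})$. Since $|Y|\ge5n/6-2$ and $p\le1/2$, the binomial
variables $|A\cap Y|$ and $|R\cap Y|$ have means at least $d/3$ and $5n/12-1$,
respectively. As $d\ge400L^2$, the Chernoff bound shows that
\[
|A|\ge k\qquad\text{and}\qquad|R|\ge n/3
\]
with probability at least $1-n^{-3}$. Suppose that both inequalities hold.

Choose $Z\subseteq A$ of size $k$, and reveal all pairs except those between $Z$
and $R$. By Lemma~\ref{lem:degrees}, the degrees in $D\setminus Z$ are now fixed,
while those in $Z$ are independent with atoms at most $q\le1/(10L)$. By
Lemma~\ref{lem:cancel}, the event $c_2(u)=c_2(v)$ requires
\[
\ms{\deg(a):a\in A\setminus Z}+\ms{\deg(z):z\in Z}=\ms{\deg(b):b\in B}.
\]
By Lemma~\ref{lem:multiset}, this has conditional probability at most
$(kq)^k\le e^{-k}\le n^{-3}$. Hence $\PP(c_2(u)=c_2(v))\le2n^{-3}$, and a union
bound over the $\binom n2$ pairs finishes the proof.
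\end{proof}

\section{Canonical labeling at depth $3$: Proof of Theorem~\ref{thm:three}}
\label{sec:three}

Let $G_1\in\cG_n(\lambda)$, so that its maximum degree is at most
$n^\lambda\le n/12$. Theorem~\ref{thm:two} covers all $n$ for which
$d\ge400L^2$. We may therefore assume in this section that
\[
L\le d\le400L^2 .
\]

\subsection{A useful event}

Put $\gamma:=(1+\lambda)/2<1$. For $u\ne v$, define
\begin{align*}
U&:=\{z\notin D\cup\{u,v\}: z\text{ has no $G_1$-neighbor in }D\},\\
R&:=\{z\in U: z\text{ has no $G$-neighbor in }D\},
\end{align*}
and let $\cE(u,v)$ be the event that $|R|\ge n-n^\gamma$.

\begin{lemma}\label{lem:room}
With high probability, $\cE(u,v)$ holds for all $u\ne v$.
\end{lemma}

\begin{proof}
By the Chernoff bound and a union bound, with high probability $G_2$ has maximum
degree at most $K:=L^3$. In that case, walks of length at most $2$ in
$G_1\cup G_2$ from a given vertex reach at most $n^\lambda$ vertices with no step
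in $G_2$, at most $2Kn^\lambda$ with one such step, and at most $K^2$ with two.
Every vertex outside $R$ is reached by such a walk from $u$ or $v$. Hence
$n-|R|\le2(K+1)^2n^\lambda\le n^\gamma$.
\end{proof}

\subsection{Proving the uniqueness of labels}

\begin{lemma}\label{lem:main}
Fix $u\ne v$. Let $\cI$ be the information obtained by revealing the pairs
meeting $\{u,v\}$, and let $k:=\min\{|A|,\lceil L\rceil\}$. Then
\[
\PP\big(\{c_3(u)=c_3(v)\}\cap\cE(u,v)\,\big|\,\cI\big)\le L^{-6k}.
\]
\end{lemma}

\begin{proof}
The information $\cI$ determines $A$, $B$, and $U$. Since $R\subseteq U$, we may
assume that $|U|\ge n-n^\gamma$, and hence that $|D|\le n^\gamma$. Fix
$A'\subseteq A$ of size $k$.

\emph{Step 1: private neighbors.} Reveal the pairs meeting $D$. Call $z\in U$ a
\emph{private neighbor} of $a\in A'$ if $a$ is the only neighbor of $z$ in $D$.
Call $a\in A'$ \emph{rich} if it has at least $16$ private neighbors, and
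\emph{poor} otherwise.

The pairs between $U$ and $D$ are non-edges of $G_1$ and are not part of $\cI$.
So, given $\cI$, the total number of private neighbors of the vertices in a
nonempty set $S\subseteq A'$ has law
\[
\Bin\big(|U|,\ |S|\,p(1-p)^{|D|-1}\big).
\]
Its mean is at least $|S|d/2$, because $p|D|=o(1)$. If all vertices of $S$ are
poor, then this number is below $16|S|$, which is less than half its mean. By the
Chernoff bound,
\begin{equation}\label{eq:poor}
\PP(\text{all vertices of $S$ are poor}\mid\cI)\le e^{-|S|d/16}\le n^{-|S|/16}.
\end{equation}
This bound also holds, trivially, for $S=\emptyset$.

\emph{Step 2: independent profiles.} The pairs revealed so far determine $R$ and
the set of rich vertices. Suppose that $\cE(u,v)$ holds and that there are $j$
rich vertices. For each rich $a$, choose a set $Z_a$ of $16$ of its private
neighbors. These sets are disjoint from each other and from $R$. Let $Z$ be their
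union. Both $Z$ and $R$ avoid $D\cup\{u,v\}$, so no pair between them has been
revealed. Reveal all other pairs and apply Lemma~\ref{lem:degrees}.

For each $x\in D$, the set $\cN(x)$ is known and avoids $R$. It meets $Z$ in
$Z_x$ if $x$ is a rich vertex of $A'$, and avoids $Z$ otherwise. Thus the
profiles of all vertices of $D$ other than the rich ones are fixed, while for
rich $a$,
\[
c_2(a)=M_a+\ms{\deg(z):z\in Z_a}
\]
with $M_a$ fixed. The $j$ rich profiles are therefore independent, and by
Lemma~\ref{lem:multiset} they have atoms at most $(16q)^{16}=O(L^{-8})$. Now
apply Lemma~\ref{lem:multiset} again, to these $j$ profiles and the identity of
Lemma~\ref{lem:cancel} with $t=2$. The conditional probability that
$c_3(u)=c_3(v)$ is at most
\begin{equation}\label{eq:rich}
\big(j(16q)^{16}\big)^j\le\eta^j,
\qquad\text{where }\eta:=\lceil L\rceil(16q)^{16}=O(L^{-7}).
\end{equation}

\emph{Step 3: summing up.} Sum over the possible sets $S$ of poor vertices. By
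\eqref{eq:poor} and \eqref{eq:rich}, the probability in the lemma is at most
\[
\sum_{S\subseteq A'}n^{-|S|/16}\,\eta^{\,k-|S|}
=\big(n^{-1/16}+\eta\big)^k\le L^{-6k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Fix $u\ne v$. By Lemma~\ref{lem:cancel}, the event $c_3(u)=c_3(v)$ forces
$|A|=|B|=|D|/2$, a condition that is determined by $\cI$. Under this condition,
$L^{-6k}\le L^{-6L}+L^{-3|D|}$. Averaging Lemma~\ref{lem:main} over $\cI$ gives
\[
\PP\big(\{c_3(u)=c_3(v)\}\cap\cE(u,v)\big)\le L^{-6L}+\EE\big[L^{-3|D|}\big].
\]
We have $|D|\ge|D\cap Y|\sim\Bin(|Y|,2p(1-p))$ and $|Y|\ge n-2n^\lambda$.
Therefore
\[
\EE\big[L^{-3|D|}\big]
\le\big(1-2p(1-p)(1-L^{-3})\big)^{|Y|}
\le\exp\big(-2d(1-p)(1-L^{-3})(1-2n^{\lambda-1})\big)
=e^{-2d+o(1)},
\]
where the last step uses $d\le400L^2$. By Lemma~\ref{lem:room} and a union bound,
the probability that two vertices share a label $c_3$ is at most
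\[
o(1)+n^2L^{-6L}+n^2e^{-2d+o(1)}
=o(1)+n^{2-6\log L}+e^{-2(np-\log n)+o(1)},
\]
which tends to $0$.
\end{proof}

\end{document}
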